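# Trace Equivalence of Probabilistic Tree Automata: Decidable for Every Functor, Undecidable with a Stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coalgebraic trace semantics assigns to a generative probabilistic parity automaton a measure on behaviors. We ask when equality of two such measures can be decided, and prove two theorems. First, for finite automata it is decidable whatever the behavior functor is. If two automata have $n$ states in total and arities at most $r$, then agreement up to depth $O(rn^2)$ implies equivalence. This covers functors that identify or erase subtrees, such as the finite powerset functor, to which the usual Kleisli construction does not apply. Second, with a pushdown stack the problem is undecidable. One cannot even decide whether a probabilistic pushdown automaton labels the infinite binary tree by independent fair coins. Thus Sénizergues' theorem on first-order recursion schemes fails under probabilistic choice, and the long-standing equivalence problem for probabilistic pushdown automata has a negative answer over trees. Over words it remains open.

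## 1 Introduction

**Probabilistic Traces.** A *generative* probabilistic automaton produces a random word or tree, and its *trace* is the law of this output. The theory of coalgebra describes traces uniformly, with a monad for the probabilistic choices and a functor $F$ for the shape of the output [7, 12, 13]. Urabe, Shimizu and Hasuo [28] added Büchi and parity conditions to this picture, and named the comparison of traces as the main practical task ahead. Trace *inclusion* is undecidable already for finite words, since it encodes the threshold problem for probabilistic automata [19]. So the general question on which one can hope for algorithms is trace *equivalence*.

For finite automata over words and ordered trees, linear algebra decides equivalence [23, 27]. The tree case has the complexity of polynomial identity testing [15]. Parity conditions can be handled through the acceptance probabilities computed in [5]. There are two natural ways to go further.

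**Beyond Polynomial Functors.** The functors in [28] are polynomial, so that outputs are ordered trees. Many coalgebras are not of this kind. For a random transition system, observed up to bisimilarity, $F$ involves the finite powerset. Two independently generated successors may then turn out to be equal and merge. For a random game, or a system weighted in a group, such a *collision* may even erase a subtree.

Independent sampling gives a Kleisli lifting for analytic functors [16], but not for these functors: it distinguishes the equal sets $\{\nu,\nu\}$ and $\{\nu\}$ of distributions. Linear algebra does not apply directly either, because collisions make the probability of a behavior nonlinear in the probabilities of its parts. Generic partition refinement [29] handles many functors, but it computes bisimilarity of states rather than equality of laws.

**Beyond Finite State Spaces.** The automata of [28] may have countably many states, and recursion is the first source of such automata. Equivalence of probabilistic pushdown *word* automata is interreducible with multiplicity equivalence of context-free grammars [10], which has been open for decades [1]. Their bisimilarity is decidable [9].

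Pushdown *tree* automata correspond to first-order recursion schemes [11]. Deterministic schemes of this order have decidable equivalence, by Sénizergues' theorem [6, 24]. The known negative results concern higher orders: equivalence of deterministic schemes [31], and almost-sure termination of probabilistic ones from order two [14]. To our knowledge, equivalence of probabilistic first-order schemes had not been settled.

**Contributions.** We answer the question in both directions.

| | words | ordered trees | arbitrary functors |
|---|---|---|---|
| finite-state | decidable [27] | decidable [5, 23] | **decidable** (Thm. 4.6) |
| pushdown | open [10] | **undecidable** (Thm. 5.4) | **undecidable** with labels and branching (Cor. 5.6) |

The positive result makes no assumption on the functor. We show that at each depth only $O(rn)$ behaviors are *exceptional*, and that collisions among the others can be ignored. The exceptional ones are found by minimizing a submodular function. The others are controlled by Edmonds' theorem on disjoint bases of a matroid. For bounded arity the algorithm uses polynomially many arithmetic operations.

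The negative result needs neither silent moves nor an acceptance condition, and one of the two automata is a fixed one-state automaton. The idea is that all descendants of a node share the random bits hidden in its stack, so the output reveals all moments of a hidden quantity.

The reduction borrows from earlier work on polynomial automata. We relax zero tests to resets and detect errors by a vanishing product, following [2, 4]. Where [4] uses substitution into polynomials, we use an alternating sum over hidden bits, in the style of Prouhet's identity. The passage from integer weights to probabilities is Turakainen's [26], and the sharing of a sign among several nodes is standard secret sharing.

**Organization of the Paper.** In §2 we recall probabilistic parity tree automata and the published results that we use. In §3 we define their traces over an arbitrary functor. Finite automata are treated in §4 and pushdown automata in §5. The longer proofs are in the appendix.

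**Future Work.** We do not settle the word case. Our reduction copies the stack unboundedly often, which a word automaton cannot do. It also leaves open tree automata that pass the stack to only one child, and tree automata with a single counter.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $\mathbf 1_x$ for the point mass at $x$. Finitely supported signed measures are identified with real-valued functions.

### 2.1 Probabilistic Parity Tree Automata

Let $\Sigma$ be a nonempty finite ranked alphabet, with arities $|\sigma|$. The set of finite and infinite $\Sigma$-trees is denoted by $\mathrm{Tree}_\Sigma$.

**Definition 2.1** (PPTA, [28]). A *probabilistic parity tree automaton* has a countable set $Q$ of states, each with one of finitely many priorities. It has an initial subdistribution $s$ on $Q$, and for each $q\in Q$ a subdistribution $\delta(q)$ on the tuples $(\sigma,q_1,\dots,q_{|\sigma|})$. We require these subdistributions to be finitely supported and rational.

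A *run* is generated from the root downwards. Each node in state $q$ independently draws its label and the states of its children from $\delta(q)$, and *diverges* with the missing probability. The run is *accepting* if no node diverges and, on every infinite branch, the largest priority seen infinitely often is even.

For a Borel set $B\subseteq\mathrm{Tree}_\Sigma$, let $L_q(B)$ be the probability that the run from $q$ is accepting and its tree of labels lies in $B$. The *language* of the automaton is the measure $\sum_q s(q)L_q$.

The accepting runs form a coanalytic set, so these probabilities exist for the completed measure. We call $m_q=L_q(\mathrm{Tree}_\Sigma)$ the *acceptance probability* of $q$. A run is accepting if and only if its root does not diverge and its immediate subruns are accepting. Hence
$$L_q=\sum_{\sigma,\vec q}\delta(q)(\sigma,\vec q\,)\cdot\sigma_*\bigl(L_{q_1}\otimes\dots\otimes L_{q_{|\sigma|}}\bigr),\tag{1}$$
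where $\sigma_*$ is the push-forward along the tree constructor $\sigma$.

**Theorem 2.2** (Chen, Dräger and Kiefer [5]). *Given a finite PPTA and a state $q$, one can compute in polynomial time a system $\vec x=\vec f(\vec x)$ of polynomial equations with nonnegative rational coefficients, such that $m_q$ is the first component of its least nonnegative solution.* ∎

The processes in [5] have neither leaves nor divergence. These are modeled by looping states of even and odd priority, respectively.

### 2.2 Set Functors

Let $F\colon\mathbf{Sets}\to\mathbf{Sets}$ be a functor. An inclusion $Y\subseteq X$ with $Y\ne\emptyset$ has a retraction, so we may regard $FY$ as a subset of $FX$.

**Lemma 2.3** (Trnková [25]). *If $Y,Y'\subseteq X$ and $Y\cap Y'\neq\emptyset$, then $FY\cap FY'=F(Y\cap Y')$.*

*Proof.* Let $\rho\colon X\to X$ fix $Y'$ and send all other points to one point of $Y\cap Y'$. Then $F\rho$ fixes $FY'$ and maps $FY$ into $F(Y\cap Y')$. The other inclusion is clear. ∎

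### 2.3 Disjoint Bases

**Theorem 2.4** (Edmonds [8]). *Let $(\varphi_x)_{x\in G}$ be a finite family of linear forms on a finite-dimensional space $P$. Suppose that for every subspace $P'\subseteq P$, at least $d\cdot\dim P'$ of the forms are nonzero on $P'$. Then $G$ has $d$ disjoint subsets, each indexing a basis of the dual of $P$.* ∎

In its usual form, the theorem says that a matroid has $d$ disjoint bases if $|G\setminus A|\ge d(\operatorname{rk}G-\operatorname{rk}A)$ for all $A\subseteq G$. This condition follows by taking for $P'$ the common kernel of the forms in $A$. The case $A=G$ shows that $\operatorname{rk}G=\dim P$.

## 3 Probabilistic Automata over a Functor and Their Trace Semantics

Fix any functor $F$ on $\mathbf{Sets}$. An *operation* of arity $k$ is an element $\sigma\in F[k]$. It acts on every set $X$, by
$$\sigma(x_1,\dots,x_k)=(Fx)(\sigma)\in FX\qquad\text{for }x\colon[k]\to X .$$
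The *final sequence* of $F$ consists of the sets $Z_\ell=F^\ell1$ and the maps $p_\ell=F^\ell!\colon Z_{\ell+1}\to Z_\ell$. Let $Z$ be its limit, with the $\sigma$-algebra generated by the projections to the discrete spaces $Z_\ell$.

**Definition 3.1** ($F$-automaton, trace). An *$F$-automaton* is a PPTA whose alphabet $\Sigma$ consists of operations of $F$. Define $\mathrm{beh}_\ell\colon\mathrm{Tree}_\Sigma\to Z_\ell$ by $\mathrm{beh}_0={!}$ and
$$\mathrm{beh}_{\ell+1}\bigl(\sigma(t_1,\dots,t_k)\bigr)=\sigma(\mathrm{beh}_\ell t_1,\dots,\mathrm{beh}_\ell t_k).$$
By naturality $p_\ell\circ\mathrm{beh}_{\ell+1}=\mathrm{beh}_\ell$, so we obtain $\mathrm{beh}\colon\mathrm{Tree}_\Sigma\to Z$. The *trace* of the automaton is the push-forward of its language along $\mathrm{beh}$. Two automata are *trace equivalent* if their traces are equal.

For finitary $F$ the final coalgebra embeds in $Z$ [30], so $\mathrm{beh}$ identifies exactly the behaviorally equivalent trees. For the polynomial functor of a ranked alphabet, with its symbols as operations, the trace is the language of Def. 2.1.

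**Example 3.2.** Let $A$ be a set of labels.

- For $F=A\times\mathcal P_{\mathrm{fin}}(-)$, the trace is the law of a random labeled tree up to bisimilarity. Suppose that a root has two children, each of which is independently the leaf $a$ or the leaf $b$ with probability $\frac12$. This is equivalent to a root whose set of children is $\{a\}$, $\{b\}$ or $\{a,b\}$, with probabilities $\frac14,\frac14,\frac12$.
- With finite multisets in place of $\mathcal P_{\mathrm{fin}}$, we observe unordered trees up to isomorphism. With finite distributions, we observe random Markov chains up to probabilistic bisimilarity.
- With free distributive lattices we observe random games, and the identity $(x\wedge y)\vee x=x$ erases the subtree $y$. With weights in $\mathbb Z/2$, the identity $x+x=0$ erases both colliding subtrees.

The map $\mathrm{beh}_\ell$ depends only on the top $\ell$ levels of a tree, so its image is finite. Let $\mu^\ell_q$ be the push-forward of $L_q$ along $\mathrm{beh}_\ell$. For finitely supported $\nu_1,\dots,\nu_k$ on $X$, put
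$$\sigma\langle\nu_1,\dots,\nu_k\rangle=\sum_{x\in X^k}\nu_1(x_1)\cdots\nu_k(x_k)\,\mathbf 1_{\sigma(x_1,\dots,x_k)} .$$

**Lemma 3.3.** *The measure $\mu_q^\ell$ has total mass $m_q$, and it is the push-forward of $\mu_q^{\ell+1}$ along $p_\ell$. Moreover*
$$\mu^{\ell+1}_q=\sum_{\sigma,\vec q}\delta(q)(\sigma,\vec q\,)\cdot\sigma\langle\mu^\ell_{q_1},\dots,\mu^\ell_{q_{|\sigma|}}\rangle.\tag{2}$$
*Two traces are equal if and only if their push-forwards to every $Z_\ell$ are equal.*

*Proof.* The first claim is immediate, and (2) is the image of (1). For the last claim, the preimages of subsets of the sets $Z_\ell$ form an algebra that generates the $\sigma$-algebra of $Z$. ∎

## 4 Deciding Trace Equivalence: Finite-State

Consider two finite $F$-automata, with initial subdistributions $s$ and $s'$. Let $Q$ be the disjoint union of their state sets, and let $n=|Q|$. Let $r\ge1$ bound all arities, and put $d=r+1$. For $\lambda\in\mathbb R^Q$ write $\mu_\lambda^\ell=\sum_q\lambda_q\mu_q^\ell$. We must decide whether $\mu^\ell_{s-s'}=0$ for all $\ell$.

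The supports of these measures can grow like a tower of exponentials. We therefore replace each level by a small summary.

### 4.1 Summaries

For a subspace $D\subseteq\mathbb R^Q$, let $\operatorname{supp}_\ell D\subseteq Z_\ell$ be the union of the supports of the $\mu^\ell_\lambda$ with $\lambda\in D$. Define
$$h_\ell(D)=|\operatorname{supp}_\ell D|-d\cdot\dim D .$$
The support of $D+D'$ is the union of the two supports, and the support of $D\cap D'$ lies in their intersection. Hence
$$h_\ell(D+D')+h_\ell(D\cap D')\le h_\ell(D)+h_\ell(D').$$
So the minimizers of $h_\ell$ are closed under intersection, and there is a least one. The minimum is an integer between $-dn$ and $h_\ell(0)=0$.

**Definition 4.1** (summary). The *summary* at level $\ell$ is the triple $(D_\ell,S_\ell,c_\ell)$. Here $D_\ell$ is the least minimizer of $h_\ell$, the set $S_\ell=\operatorname{supp}_\ell D_\ell$ consists of the *exceptional* behaviors, and $c_\ell\colon D_\ell\to\mathbb R^{S_\ell}$ is the map $\lambda\mapsto\mu_\lambda^\ell$.

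Two summaries are *isomorphic* if they have the same subspace, and some bijection between their sets carries one linear map to the other.

Let $Q_\ell\subseteq Q$ be the lexicographically first set with $\mathbb R^Q=D_\ell\oplus\mathbb R^{Q_\ell}$. It depends only on $D_\ell$.

**Lemma 4.2.**

1. *We have $|S_\ell|\le dn$.*
2. *We have $\mu^\ell_\lambda=0$ if and only if $\lambda\in D_\ell$ and $c_\ell(\lambda)=0$.*
3. *There are disjoint sets $I_1,\dots,I_d\subseteq Z_\ell\setminus S_\ell$ such that each matrix $\bigl(\mu_j^\ell(x)\bigr)_{j\in Q_\ell,\,x\in I_i}$ is square and invertible.*

*Proof.* Item 1 follows from $h_\ell(D_\ell)\le0$. For item 2, if $\mu_\lambda^\ell=0$ and $\lambda\notin D_\ell$, then adding $\lambda$ to $D_\ell$ would decrease $h_\ell$.

For item 3, let $P'\subseteq\mathbb R^{Q_\ell}$ be a subspace. From $h_\ell(D_\ell\oplus P')\ge h_\ell(D_\ell)$ we get $|\operatorname{supp}_\ell P'\setminus S_\ell|\ge d\cdot\dim P'$. So Thm. 2.4 applies to the forms $\lambda\mapsto\mu^\ell_\lambda(x)$ on $\mathbb R^{Q_\ell}$, where $x$ ranges over $\operatorname{supp}_\ell\mathbb R^{Q_\ell}\setminus S_\ell$. ∎

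**Lemma 4.3.** *The pair $(\min h_\ell,\ \dim D_\ell)$ is lexicographically nondecreasing in $\ell$. If it is the same at levels $\ell$ and $\ell+1$, then the two summaries are isomorphic.*

*Proof.* By Lem. 3.3 we have $\operatorname{supp}_\ell D\subseteq p_\ell(\operatorname{supp}_{\ell+1}D)$, so $h_\ell\le h_{\ell+1}$. If the two minima are equal, then $D_{\ell+1}$ also minimizes $h_\ell$, and hence contains $D_\ell$.

If the dimensions are equal too, then $D_\ell=D_{\ell+1}$ and $|S_\ell|=|S_{\ell+1}|$. Since $S_\ell\subseteq p_\ell(S_{\ell+1})$, the map $p_\ell$ restricts to a bijection $S_{\ell+1}\to S_\ell$. This bijection carries $c_{\ell+1}$ to $c_\ell$. ∎

### 4.2 Each Summary Determines the Next

The following lemma is the key step. We add a dummy point $\bullet$ to $Z_\ell$, so as to avoid the empty set, and we put $S=S_\ell\cup\{\bullet\}$. Both $Z_{\ell+1}$ and $FS$ are then subsets of $F(Z_\ell\cup\{\bullet\})$.

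**Lemma 4.4.** *From the automaton, its acceptance probabilities and the summary at level $\ell$, one can construct a subspace $E\subseteq\mathbb R^Q$ and a linear map $c$ from $E$ to finitely supported measures on $FS$, such that:*

1. *$\mu_\lambda^{\ell+1}=c(\lambda)$ for all $\lambda\in E$; and*
2. *$h_{\ell+1}(D\cap E)\le h_{\ell+1}(D)$ for every subspace $D\subseteq\mathbb R^Q$.*

*The construction commutes with renaming the points of $S_\ell$. Consequently, if two levels have isomorphic summaries, then so do the levels that follow them.*

The proof is in §A.1. It writes $\mu_\lambda^{\ell+1}$ as a combination of terms whose arguments are either exceptional points or measures $\mu_j^\ell$ with $j\in Q_\ell$. Arguments taken from different sets $I_i$ cannot collide. So whenever a measure $\mu_j^\ell$ really occurs in the combination, we find $d$ distinct points outside $FS$ in its support.

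### 4.3 The Depth Bound and the Algorithm

**Theorem 4.5** (depth bound). *Let $F$ be any functor, and let $N=(dn+1)(n+1)$. Two finite $F$-automata are trace equivalent if and only if their traces have the same push-forward to $Z_N$.*

*Proof.* The pair in Lem. 4.3 takes at most $N$ values. So for some $\ell<N$ the summaries at levels $\ell$ and $\ell+1$ are isomorphic. By Lem. 4.4, all later summaries are isomorphic to them.

By Lem. 4.2.2, the space $\{\lambda\mid\mu_\lambda^k=0\}$ is therefore the same for all $k\ge\ell$. These spaces decrease with $k$ by Lem. 3.3. So $\mu^N_{s-s'}=0$ implies $\mu^k_{s-s'}=0$ for every $k$. The converse is clear. ∎

The algorithm needs only a finite amount of information about $F$. We assume that the input lists the identities $\sigma(\vec x)=\sigma'(\vec y)$ that hold in $F[2r]$, for $\sigma,\sigma'\in\Sigma$ and tuples $\vec x,\vec y$ over $[2r]$. For the functors of Ex. 3.2 this list is easy to compute, provided that the weights in the operations are rational.

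**Theorem 4.6** (decidability, in the finite-state setting). *For every functor $F$, trace equivalence of finite $F$-automata is decidable.*

*For each fixed arity bound $r$, it is decidable with polynomially many arithmetic operations and zero tests on the transition, initial and acceptance probabilities. It then belongs to $\mathsf{PSPACE}$, and to $\mathsf{BPP}$ if all acceptance probabilities are $1$.*

The algorithm computes the summaries up to level $N$ and applies Lem. 4.2.2. The details are in §A.2.

## 5 Deciding Trace Equivalence: Pushdown

**Definition 5.1** (pushdown PPTA). A *pushdown* PPTA has the state set $P\times\Gamma^*$, for a finite set $P$ of control states and a finite stack alphabet $\Gamma$. Priorities depend only on the control state.

The transitions are given by a finite table. For each $p\in P$ and $\gamma\in\Gamma$, the table gives a distribution on tuples $\bigl(\sigma,(p_1,w_1),\dots,(p_k,w_k)\bigr)$. A node in state $(p,\gamma w)$ draws such a tuple, is labeled by $\sigma$, and gives its $i$-th child the state $(p_i,w_iw)$. There is a similar entry for the empty stack.

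In this section no node diverges and all priorities are even, so every run is accepting. The alphabet has two binary symbols, $+1$ and $-1$. The *coin-flipping measure* labels all nodes of the infinite binary tree by independent fair signs. It is the language of a one-state PPTA.

### 5.1 Counter Machines and a Hidden Sum

Let $M$ be a deterministic two-counter machine. Each instruction either increments a counter, or tests a counter and decrements it if it is nonzero. Halting from zero counters is undecidable [17]. We may assume that the initial location is not the halting one, and that both counters are zero whenever $M$ halts.

A *path* is a sequence $\tau=\tau_1\dots\tau_t$ of operations $\mathsf{inc}_i,\mathsf{dec}_i,\mathsf{zero}_i$ that leads from the initial to the halting location in the control graph of $M$. Its test outcomes need not be truthful.

We evaluate a path on integer registers $x_1,x_2$, initially zero. The operations $\mathsf{inc}_i$ and $\mathsf{dec}_i$ add $1$ and $-1$ to $x_i$, and $\mathsf{zero}_i$ *resets* $x_i$ to $0$. Define:

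- $g_k$ to be the value of $x_i$ just before step $k$ if $\tau_k=\mathsf{dec}_i$, and $g_k=1$ if $\tau_k$ is not a decrement;
- $e$ to be the number of increments minus the number of decrements in $\tau$;
- $a_k=g_k\cdot(e-k)$, for $k\in[t]$.

**Lemma 5.2.** *A path is the halting computation of $M$ if and only if $a_k\ne0$ for all $k\in[t]$.*

*Proof.* In the halting computation we have $g_k\ge1$ and $e=0$, so every $a_k$ is nonzero.

Conversely, suppose that every $a_k$ is nonzero. Then no register is decremented at zero, so the registers stay nonnegative. The number $e$ is the sum of their final values and of all the amounts removed by resets. Hence $0\le e\le t$. Since $e\ne k$ for all $k\in[t]$, we get $e=0$. So every reset removed nothing, and all test outcomes were truthful. ∎

For $b\in\{0,1\}^t$, put $|b|=\sum_kb_k$ and $X(\tau,b)=\sum_kb_ka_k$. Consider the alternating moments
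$$\kappa(\tau,j)=\sum_{b\in\{0,1\}^t}(-1)^{|b|}X(\tau,b)^j\qquad(j\ge0).$$
If some $a_k$ is zero, then flipping $b_k$ shows that $\kappa(\tau,j)=0$ for all $j$.

On the other hand, expand $\kappa(\tau,t)$ as a polynomial in $a_1,\dots,a_t$. The same flip cancels every monomial that misses some $a_k$. What remains is $\kappa(\tau,t)=(-1)^t\,t!\,a_1\cdots a_t$. With Lem. 5.2 we obtain
$$M\text{ halts}\iff\kappa(\tau,j)\ne0\text{ for some path }\tau\text{ and some }j\ge0.\tag{3}$$

Let $\Gamma$ be the set of the twelve pairs of an operation and a bit. A finite device can turn $X$ into the bias of a coin.

**Lemma 5.3** (tester). *There are an integer $C\ge1$ and a finite probabilistic automaton over $\Gamma$, both independent of $M$, with the following property. After reading $(\tau_t,b_t)\dots(\tau_1,b_1)$, the automaton outputs a sign $z\in\{+1,-1\}$ with expectation $X(\tau,b)/(2C^t)$.*

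The proof is in §A.3.

### 5.2 Undecidability

**Theorem 5.4** (undecidability, in the pushdown setting). *It is undecidable, and $\Pi^0_1$-complete, whether the language of a given pushdown PPTA is the coin-flipping measure. This holds for automata all of whose runs are accepting, and which on no branch push a symbol after popping one.*

*Proof.* The probability of a given finite prefix is a computable rational number. This gives membership in $\Pi_1^0$.

For hardness we build an automaton $\mathcal A_M$ with five modes. A child is *idle* unless stated otherwise. Except where stated otherwise, the stack is passed on unchanged and a node is labeled by a fresh fair sign. The root is in *write* mode, with the initial location of $M$, the sign $+1$ and the empty stack.

- **Idle.** Both children are idle.
- **Write**, with a location and a sign $\varepsilon$. The location determines an operation $o$; at a test, the label of the node chooses between the two outcomes. The node draws a hidden fair bit $\beta$. Its left child gets the stack with $(o,\beta)$ pushed, and the sign $(-1)^\beta\varepsilon$. This child is in write mode at the next location, or in copy mode if that location is the halting one.
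- **Copy**, with a sign $\varepsilon$. If the label is $+1$, the node draws a hidden fair sign $\varepsilon'$. The left child is then in copy mode with the sign $\varepsilon\varepsilon'$, and the right child is in read mode with the sign $\varepsilon'$ and a freshly started tester. If the label is $-1$, the left child is in final mode with the sign $\varepsilon$.
- **Read**, with a sign $\varepsilon'$ and a state of the tester. If the stack is nonempty, the top symbol is popped and fed to the tester, and the left child continues in read mode. If the stack is empty, the node is labeled by $\varepsilon'z$, where $z$ is the output of the tester.
- **Final**, with a sign $\varepsilon$. The node is labeled by $\varepsilon$.

Call a node a *signal node* if it is in final mode, or in read mode with the empty stack. All other nodes receive fresh fair signs. We may take these signs from a tree $\omega$ that has the coin-flipping distribution and is independent of the hidden choices.

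For a path $\tau$ and $j\ge0$, let $U_{\tau,j}$ be the following set of trees: the first $t$ labels of the leftmost branch select $\tau$, the next $j$ labels are $+1$, and the next one is $-1$. These sets are disjoint and have positive coin-flipping measure. The output lies in $U_{\tau,j}$ if and only if $\omega$ does.

Outside these sets, either the automaton writes forever and its output is $\omega$, or it copies forever, which has probability zero. On $U_{\tau,j}$ there are exactly $j+1$ signal nodes. Their positions depend only on $t$ and $j$, and none of them is among the nodes that define $U_{\tau,j}$. Conditionally on $U_{\tau,j}$, their labels are independent of $\omega$ and are given by
$$y_0=(-1)^{|b|}\varepsilon_1\cdots\varepsilon_j,\qquad y_i=\varepsilon_iz_i\quad(i\in[j]).$$
Here $b$ is uniform on $\{0,1\}^t$. Given $b$, the signs $z_i$ are independent, with expectation $X(\tau,b)/(2C^t)$. The $\varepsilon_i$ are fair signs, independent of each other and of $b,z_1,\dots,z_j$.

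It follows that the output has the coin-flipping distribution if and only if, for all $\tau$ and $j$, the vector $(y_0,\dots,y_j)$ is uniform. A vector of signs is uniform if and only if every nonempty product of its coordinates has expectation zero.

A product over a nonempty proper subset of the coordinates contains some $\varepsilon_i$ exactly once, so its expectation is zero. For the full product we have
$$\mathbb E[y_0y_1\cdots y_j]=\mathbb E\bigl[(-1)^{|b|}z_1\cdots z_j\bigr]=\frac{\kappa(\tau,j)}{2^t\,(2C^t)^j}.$$
By (3), the language of $\mathcal A_M$ is the coin-flipping measure if and only if $M$ does not halt. ∎

The language of $\mathcal A_M$ is always that of some finite PPTA. Indeed, if $M$ halts, then the automaton may become idle as soon as it leaves the true computation. This bounds the stack and does not change the language. So the problem stays undecidable under the promise that both languages come from finite automata.

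### 5.3 Recursion Schemes and Other Functors

**Corollary 5.5.** *Equality of the generated distributions on trees is undecidable for first-order recursion schemes with rational probabilistic choice, evaluated by call-by-name. This holds even when every rule produces a tree constructor at its root.*

*Proof.* We use the standard translation [11]. For $p\in P$ and $\gamma\in\Gamma$, take a nonterminal $N_{p,\gamma}$ with parameters $(x_{p'})_{p'\in P}$. Define terms by
$$T(p,\epsilon)=x_p,\qquad T(p,\gamma w)=N_{p,\gamma}\bigl((T(p',w))_{p'\in P}\bigr).$$
Each table entry for $(p,\gamma)$ gives a rule $N_{p,\gamma}(\vec x)\to\sigma\bigl(T(p_1,w_1),\dots,T(p_k,w_k)\bigr)$ with the same probability. The entries for the empty stack give rules for nullary nonterminals $N_p$, with $N_{p'}$ substituted for each $x_{p'}$. One outermost rewriting step is then exactly one transition of the automaton. ∎

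We say that an operation $\sigma\in F[k]$, with $k\ge2$, *depends on* its $i$-th argument if $\sigma\notin F([k]\setminus\{i\})$.

**Corollary 5.6.** *Suppose that $F$ has an operation that depends on two of its arguments. Then, for some finite set $A$, trace equivalence of a pushdown $(A\times F)$-automaton with a fixed finite one is undecidable.*

The proof is in §A.4.

## A Omitted Proofs

### A.1 Proof of Lem. 4.4

We write $\mu_q$ for $\mu^\ell_q$, and put $Y=Z_\ell\cup\{\bullet\}$.

**Variables.** Let $X$ be a set containing $S$. Suppose that $a\in FX$ lies in $F(S\cup A)$ for some finite $A\subseteq X\setminus S$. By Lem. 2.3 there is a least such $A$, which we denote by $\operatorname{var}(a)$. Call $b\in F(S+[k])$ *full* if $\operatorname{var}(b)=[k]$. In particular, every element of $FS$ is full, with $k=0$.

For $b\in F(S+[k])$ and $e\colon[k]\to Y$, let $b(e)\in FY$ be the image of $b$ under the map that fixes $S$ and acts as $e$ on $[k]$. We use two facts.

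- **(V1)** We always have $\operatorname{var}(b(e))\subseteq e([k])$.
- **(V2)** If $e$ is an injection into $Y\setminus S$, then $b\mapsto b(e)$ is injective, and $\operatorname{var}(b(e))=e(\operatorname{var}(b))$.

The first holds because $b(e)\in F(S\cup e([k]))$. The second holds because such an $e$ induces a bijection $S+[k]\to S\cup e([k])$.

For a tuple $j\in Q_\ell^{\,k}$, put
$$b\langle j\rangle=\sum_{e\colon[k]\to Y}\mu_{j_1}(e_1)\cdots\mu_{j_k}(e_k)\,\mathbf 1_{b(e)} .$$
A permutation $\pi$ of $[k]$ acts on $F(S+[k])$ by $\pi b=F(\mathrm{id}+\pi)(b)$, and it preserves fullness. We have $b(e\circ\pi)=(\pi b)(e)$. Therefore
$$(\pi b)\langle j\circ\pi^{-1}\rangle=b\langle j\rangle.\tag{4}$$

**The construction.** Decompose the unit vector of each state $q$ along $\mathbb R^Q=D_\ell\oplus\mathbb R^{Q_\ell}$. This gives
$$\mu_q=\sum_{x\in S_\ell}\alpha_{qx}\mathbf 1_x+\sum_{j\in Q_\ell}\beta_{qj}\mu_j,$$
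with coefficients determined by the summary. Substitute this into (2) and expand multilinearly. Each summand is a multiple of some $b\langle j\rangle$, where $b\in F(S+[k])$, $j\in Q_\ell^{\,k}$ and $k\le r$. Here $b$ is obtained from an operation by filling some of its arguments with points of $S_\ell$.

If $i\notin\operatorname{var}(b)$, then $b(e)$ does not depend on $e_i$. Summing over $e_i$ removes this argument and contributes the total mass $m_{j_i}$. After renumbering the remaining arguments, we may therefore assume that every $b$ is full.

Finally, average the coefficients over permutations, using (4). We obtain
$$\mu^{\ell+1}_\lambda=\sum_{k=0}^r\ \sum_{\substack{b\in F(S+[k])\\ b\text{ full}}}\ \sum_{j\in Q_\ell^{\,k}}t_\lambda(b,j)\cdot b\langle j\rangle.\tag{5}$$
The coefficients $t_\lambda$ are finitely supported, linear in $\lambda$, and satisfy
$$t_\lambda(\pi b,\,j\circ\pi^{-1})=t_\lambda(b,j).\tag{6}$$
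We call $k$ the *degree* of the pair $(b,j)$.

Let $E$ consist of those $\lambda$ for which all coefficients of positive degree vanish. Let $c(\lambda)$ be the part of (5) of degree zero, which is a measure on $FS$. Item 1 is then immediate. The construction uses only the summary, $\delta$ and the numbers $m_q$, and it commutes with renaming the points of $S_\ell$.

**Detecting positive degree.** Take $I_1,\dots,I_d$ from Lem. 4.2.3. For nonempty $J\subseteq[d]$, let $W_J$ be the set of all $a\in FY$ such that $\operatorname{var}(a)$ consists of exactly one point from each $I_i$ with $i\in J$. The sets $W_J$ are pairwise disjoint, and they are disjoint from $FS$.

*Claim.* Let $\lambda\notin E$, and let $k\ge1$ be the largest degree of a nonzero coefficient of $t_\lambda$. Then $\mu_\lambda^{\ell+1}$ is nonzero at some point of $W_J$, for every $J\subseteq[d]$ with $|J|=k$.

To prove this, write $J=\{i_1<\dots<i_k\}$. Fix a full $b\in F(S+[k])$ for which $t_\lambda(b,-)$ is not identically zero. Let $e\in I_{i_1}\times\dots\times I_{i_k}$. Then $e$ is an injection into $Y\setminus S$, so $b(e)\in W_J$ by (V2).

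Suppose that $b'(e')=b(e)$, where $b'$ is full of degree $k'\le k$. By (V1) and (V2),
$$e([k])=\operatorname{var}(b(e))\subseteq e'([k']).$$
Hence $k'=k$, and $e'=e\circ\pi$ for a unique permutation $\pi$. Then $(\pi b')(e)=b(e)$, so $\pi b'=b$ by (V2). Conversely, each $\pi$ gives one such pair $(b',e')$. Evaluating (5) at $b(e)$ and using (6), we get
$$\mu_\lambda^{\ell+1}(b(e))=\sum_\pi\sum_jt_\lambda(\pi^{-1}b,j)\prod_{u=1}^k\mu_{j_u}(e_{\pi(u)})=k!\sum_jt_\lambda(b,j)\prod_{u=1}^k\mu_{j_u}(e_u).$$
As $e$ varies, the last sum applies the Kronecker product of $k$ invertible matrices to the nonzero vector $t_\lambda(b,-)$. So it is nonzero for some $e$. This proves the claim.

**Counting.** For $i\in[d]$ and $k\in[r]$, let $J(i,k)=\{i,i+1,\dots,i+k-1\}$, taken modulo $d$. These sets are pairwise distinct, because $k<d$. So the $d$ sets
$$W^i=\bigcup_{k\in[r]}W_{J(i,k)}$$
are pairwise disjoint, and disjoint from $FS$.

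Let $D\subseteq\mathbb R^Q$ be a subspace. Consider the linear map that sends $\lambda\in D$ to the restriction of $\mu_\lambda^{\ell+1}$ to $W^i$. By the claim and item 1, its kernel is exactly $D\cap E$. So $W^i$ contains at least $\dim D-\dim(D\cap E)$ points of $\operatorname{supp}_{\ell+1}D$. Since $\operatorname{supp}_{\ell+1}(D\cap E)\subseteq FS$, we obtain
$$|\operatorname{supp}_{\ell+1}D|\ \ge\ |\operatorname{supp}_{\ell+1}(D\cap E)|+d\bigl(\dim D-\dim(D\cap E)\bigr).$$
This is item 2.

By item 2, the subspace $D_{\ell+1}\cap E$ minimizes $h_{\ell+1}$, so $D_{\ell+1}\subseteq E$. On subspaces of $E$, the function $h_{\ell+1}$ is determined by $c$. Thus $(E,c)$ determines the summary at level $\ell+1$, which gives the last assertion of the lemma. ∎

### A.2 Proof of Thm. 4.6

We first show how to compute one summary from the previous one, for fixed $r$.

**Computing $E$ and $c$.** Since $|S_\ell|\le dn$, each transition contributes at most $(dn+n)^r$ terms to the expansion in §A.1. So the expansion has polynomial size.

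A variable of a term $b$ lies outside $\operatorname{var}(b)$ if and only if replacing it by $\bullet$ leaves $b$ unchanged. Both this test and the comparison of two terms are identities $\sigma(\vec x)=\sigma'(\vec y)$ involving at most $2r$ points. Since $F$ preserves injections between nonempty sets, they are answered by the list in the input. We can thus compute the coefficients in (5), and then $E$ and $c$ by Gaussian elimination.

For level $0$ we start instead from $E=\mathbb R^Q$ and the map $c(\lambda)=\sum_q\lambda_qm_q$, whose values are measures on the one-point set $Z_0$.

**Computing the least minimizer.** Let $W$ be the union of the supports of the measures $c(\lambda)$. It has polynomial size. For $T\subseteq W$, put
$$E_T=\{\lambda\in E\mid c(\lambda)\text{ vanishes outside }T\},\qquad g(T)=|T|-d\cdot\dim E_T .$$
We have $E_{T\cap T'}=E_T\cap E_{T'}$ and $E_{T\cup T'}\supseteq E_T+E_{T'}$. So $g$ is submodular, and each of its values is obtained by a rank computation.

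A submodular function can be minimized with polynomially many evaluations [18, 22]. Its least minimizer $T^*$ consists of the points whose exclusion raises the minimum, so $T^*$ can be found in the same way.

Write $h$ for the function $h_{\ell+1}$, and $D^*$ for its least minimizer. For $D\subseteq E$ and $T\subseteq W$ we have
$$g(\operatorname{supp}D)\le h(D)\qquad\text{and}\qquad h(E_T)\le g(T).$$
So $g$ and $h$ have the same minimum, and $E_{T^*}$ minimizes $h$. The set $\operatorname{supp}D^*$ minimizes $g$, and hence contains $T^*$. Also $E_{\operatorname{supp}D^*}=D^*$, since otherwise this larger subspace would have a smaller value of $h$. It follows that $E_{T^*}\subseteq D^*$, and therefore $D^*=E_{T^*}$. We name the points of its support by integers, and so obtain the next summary.

**Complexity.** After $N$ rounds we test whether $s-s'\in D_N$ and $c_N(s-s')=0$. By Thm. 4.5 and Lem. 4.2.2, this decides trace equivalence. For fixed $r$ we have used polynomially many arithmetic operations and zero tests. The same procedure terminates for every $r$.

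Represent each number as a quotient of two division-free arithmetic circuits in the $m_q$. By Thm. 2.2, the vanishing of such a circuit is expressed by an $\exists\forall$-sentence over the reals, of size polynomial in the input and the circuit. The sentence guesses the least solutions and the values of the gates, and states that every nonnegative solution is at least the guessed one.

Sentences over the reals with a bounded number of quantifier alternations are decidable in polynomial space [3, 20]. This gives decidability for every $r$, and membership in $\mathsf{PSPACE}$ for fixed $r$.

If all $m_q$ are $1$, then each test asks whether an integer circuit evaluates to zero. This problem is in $\mathsf{coRP}$ [21], so the whole computation is in $\mathsf{BPP}$. ∎

### A.3 Proof of Lem. 5.3

We first compute $X$ by a product of integer matrices. Use six registers $x_1,x_2,e,k,G,H$, all initially zero. On the letter $(o,\beta)$, let $g=x_i$ if $o=\mathsf{dec}_i$, and let $g=1$ if $o$ is not a decrement. Update simultaneously
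$$G\leftarrow G+\beta g,\qquad H\leftarrow H+\beta g\,(k+1),\qquad k\leftarrow k+1,$$
and update $x_1,x_2,e$ according to $o$, as in §5.1. After reading $\gamma_1\dots\gamma_t$, where $\gamma_k=(\tau_k,b_k)$, we have
$$eG-H=\sum_kb_kg_k(e-k)=X(\tau,b).$$

For each letter, the updates of $x_1,x_2,e,k,G$ are affine in these five registers. The register $H$ increases by a polynomial of degree at most two in them. Let $v$ be the column vector that lists $H$ and all monomials of degree at most two in the five registers. Each letter $\gamma$ then acts on $v$ by an integer matrix $M_\gamma$.

The initial vector $v_0$ is the unit vector of the constant monomial. Therefore
$$X(\tau,b)=\eta\,M_{\gamma_t}\cdots M_{\gamma_1}v_0,$$
where the row vector $\eta$ has the entry $1$ at $eG$, the entry $-1$ at $H$, and zeros elsewhere.

Let $C\ge1$ be an integer that bounds the sum of the absolute values in each row of each $M_\gamma$. The states of the tester are the pairs $(i,\varepsilon)$ of a coordinate and a sign, together with an absorbing dead state.

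- The tester starts in $(eG,+1)$ or $(H,-1)$, each with probability $\frac12$.
- On the letter $\gamma$ it moves from $(i,\varepsilon)$ to $(i',\varepsilon\cdot\operatorname{sgn}M_\gamma(i,i'))$ with probability $|M_\gamma(i,i')|/C$. It moves to the dead state with the remaining probability.
- At the end it outputs $\varepsilon$ if its state is $(i,\varepsilon)$ with $i$ the constant monomial. Otherwise it outputs a fair sign.

Consider the row vector whose $i$-th entry is the probability of $(i,+1)$ minus that of $(i,-1)$. It starts at $\eta/2$, and each letter $\gamma$ multiplies it on the right by $M_\gamma/C$. After reading $\gamma_t\dots\gamma_1$, the expected output is therefore $X(\tau,b)/(2C^t)$. ∎

### A.4 Proof of Cor. 5.6

Let $\sigma\in F[k]$ depend on its first two arguments. Put
$$A=\bigl(\{+1,-1\}\times\{\mathsf L,\mathsf R\}\bigr)\cup\{3,\dots,k\}.$$
For $i\ge3$, let $t_i$ be the tree all of whose nodes carry the operation $(i,\sigma)$.

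We encode a binary tree of signs as follows. A node with the sign $u$ becomes the operation $((u,\mathsf L),\sigma)$ if it is the root or a left child, and $((u,\mathsf R),\sigma)$ if it is a right child. Its arguments are the encodings of its two children, followed by $t_3,\dots,t_k$. Both automata in Thm. 5.4 can be modified to generate these encodings, and the one-state automaton becomes a fixed finite one.

Let $Z_\ell$ now denote the final sequence of $A\times F$, and let $\ell\ge1$. The $k$ arguments of an encoded node have distinct root labels, so their behaviors $x_1,\dots,x_k\in Z_\ell$ are distinct. Put $a=\sigma(x_1,\dots,x_k)$. Clearly $a\in F(Z_\ell\setminus\{x\})$ for every $x$ outside $\{x_1,\dots,x_k\}$.

We claim that $a\notin F(Z_\ell\setminus\{x_1\})$. Let $\rho\colon Z_\ell\to[k]$ send each $x_i$ to $i$, and all other points to $2$. If the claim failed, then $\sigma=F\rho(a)$ would lie in $F([k]\setminus\{1\})$, contrary to the choice of $\sigma$. The same argument applies to $x_2$.

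So $x_1$ is the only point $x$ with an $\mathsf L$-label for which $a\notin F(Z_\ell\setminus\{x\})$. Likewise, $x_2$ is the only such point with an $\mathsf R$-label. Thus $a$ determines $x_1$ and $x_2$.

By induction, the depth-$\ell$ behavior of an encoding determines the top $\ell$ levels of the original tree. It is also determined by them. Hence the two modified automata are trace equivalent if and only if the original languages are equal, and Thm. 5.4 applies. ∎
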